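\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\fp}[1]{\{#1\}}
\newcommand{\st}[1]{\langle #1\rangle}
\DeclareMathOperator{\lcp}{lcp}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\Occ}{Occ}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[A dichotomy for generalised polynomials]{A dichotomy for generalised polynomials in expansions of Presburger arithmetic}
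\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Unless an expansion of Presburger arithmetic defines multiplication, all generalised polynomials definable in it are, off sets of Banach density zero, piecewise linear with respect to one irrational rotation. We deduce Konieczny's conjecture that Presburger arithmetic with a generalised polynomial of at least quadratic growth is undecidable.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cZ$ be an expansion of Presburger arithmetic $\st{\Z,<,+}$. A function on $\Z$ is a \textbf{generalised polynomial} if it is built from real polynomials by addition, multiplication and the floor function. Examples are $n\fl{\sqrt2 n}$, $\fl{\pi n^3}$ and every Sturmian word. We say $E\subseteq\N$ is \textbf{negligible} if it has upper Banach density zero, and that a statement about $n\in\N$ holds \textbf{almost everywhere} (a.e.) if it fails only on a negligible set.

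Let $\alpha$ be irrational. We call $g:\N\to\Z$ \textbf{$\alpha$-linear} if there are $q\geq1$ and a partition of $[0,1)$ into finitely many intervals such that, for each $0\leq r<q$ and each interval $I$ of the partition, there are $a,b,c\in\Z$ with
\[
g(qm+r)=am+b\fl{\alpha m}+c\qquad\text{whenever }\fp{\alpha m}\in I,
\]
where $b=0$ unless $\alpha$ is quadratic. Our main result says that these are essentially the only generalised polynomials one can have without multiplication.

\begin{thmA}
Exactly one of the following holds:
\begin{itemize}
\item[(I)] there is an irrational $\alpha$ such that every definable function $\N\to\Z$ that agrees a.e.\ with a generalised polynomial agrees a.e.\ with an $\alpha$-linear function;
\item[(II)] $\cZ$ defines multiplication.
\end{itemize}
\end{thmA}

Case (I) cannot be narrowed: the decidability results of \cite{scalar,sturmian} imply that the $\alpha$-linear functions, for a fixed $\alpha$, do not define multiplication (Proposition~\ref{sharp}). Nor can negligible sets be dispensed with. The function equal to $n^2$ on the numbers $2^{2^k}$ and to $0$ elsewhere is a generalised polynomial, and adding it to Presburger arithmetic preserves decidability \cite[\S1]{Kon}.

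\medskip
\noindent Konieczny \cite[\S1]{Kon} conjectured that the theory of $\st{\Z,<,+,g}$ is undecidable whenever $g:\Z\to\Z$ is a generalised polynomial with $\liminf_{n\to\infty}|g(n)|/n^2>0$. For ordinary polynomials this is classical. He proved it for $g(n)=\lfloor\beta n\lfloor\alpha n\rceil\rceil$, where $\lfloor\cdot\rceil$ is the nearest integer, $\beta\neq0$, and $1,\alpha,\alpha^2$ are linearly independent over $\Q$. He also suggested that quadratic growth on a set of positive density should be enough. Theorem~A yields both statements, with a weaker hypothesis and a stronger conclusion.

\begin{thmB}
Let $g:\Z\to\Z$ be a generalised polynomial such that, for every $C$, the set $\{n\in\Z:|g(n)|>C|n|\}$ has positive upper Banach density. Then $\st{\Z,<,+,g}$ defines multiplication. In particular, its theory is undecidable.
\end{thmB}

The method comes from the dichotomy of Fornasiero and Hieronymi \cite{FH} for definably complete fields, which builds on the best approximations of Hieronymi and Tychonievich \cite{HT}. In \cite{FH} the best approximations of one parameter list finitely many scales, and a second parameter stores one number at each scale. Fragments of $\N$ are then recognised among the resulting sets. Hieronymi and Schulz \cite{HS} used a related coding for Presburger arithmetic with two sets of powers. Karimov, Nieuwveld and Ouaknine \cite{KNO} have recently obtained further undecidability results by coding arbitrary finite patterns.

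The number stored in \cite{FH} is a ratio, and reading it requires the field structure. Most of our work goes into finding replacements for this ratio. The main one, in \S\ref{sec:nil}, is the delay between the times at which two orbits on a nilmanifold hit the boundary of a semialgebraic set.

\subsection*{Notation}
Definable means definable in $\cZ$, and $0\in\N$. Adapting a term from \cite{FH}, we call $\cZ$ \textbf{restrained} if it does not define multiplication. We write $\fp{x}$ for the fractional part of $x$, $\|x\|$ for its distance to $\Z$, and $\T$ for $\R/\Z$. For a function $f$ on $\N$ we put $\Delta f(n):=f(n+1)-f(n)$. Basic semialgebraic geometry \cite{BCR} is used without comment.

\section{Facts about generalised polynomials}

A set $X\subseteq\N$ has \textbf{uniform density $\delta$} if $|X\cap[s,s+L)|=\delta L+o(L)$ uniformly in $s\in\N$. The negligible sets are those of uniform density $0$, and each of them misses arbitrarily long intervals. A set that has a uniform density is non-negligible iff it has \textbf{bounded gaps}, that is, meets every interval in $\N$ of some fixed length. The latter condition is first-order.

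\begin{defn}
Let $G$ be a connected, simply connected nilpotent Lie group, $\Gamma$ a lattice in $G$, $\sigma$ a unipotent automorphism of $G$ with $\sigma(\Gamma)=\Gamma$, and $x_0\in G$. Put $Y:=G/\Gamma$ and $T(x\Gamma):=x_0\sigma(x)\Gamma$. We call $(Y,T)$ a \textbf{nilsystem} if $T$ is minimal.
\end{defn}

\noindent Thus all our nilsystems are connected and minimal. We identify $G$ with its Lie algebra, so that $\sigma$ and the group operations are polynomial maps. A subset of $Y$ is \textbf{semialgebraic} if it is the image of a bounded semialgebraic subset of $G$. These sets are closed under Boolean operations, closure and $T^{\pm1}$. A map $Y\to\R^l$ is semialgebraic if its lift to $G$ is semialgebraic on every bounded semialgebraic set. We write $\mu$ for the Haar probability measure on $Y$ and
\[
N(y,S):=\{n\in\N:T^ny\in S\}.
\]
Let $\tilde\pi:G\to\R^M$ be the largest abelian quotient of $G$ on which $\sigma$ acts trivially, in coordinates for which $\tilde\pi(\Gamma)=\Z^M$. It induces a submersion $\pi:Y\to\T^M$ with $\pi(Ty)=\pi(y)+\theta$, where $\theta:=\tilde\pi(x_0)$. By minimality, $1,\theta_1,\dots,\theta_M$ are linearly independent over $\Q$.

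\begin{fact}[see \cite{Parry} and {\cite[Chapter 11]{HK}}]\label{nilfacts}
A nilsystem $(Y,T)$ is distal and uniquely ergodic, and $\pi$ is the Kronecker factor of $(Y,\mu,T)$. For $q\geq1$, $(Y,T^q)$ is again a nilsystem.
\end{fact}

\noindent A semialgebraic $S\subseteq Y$ has null boundary. So by unique ergodicity $N(y,S)$ has uniform density $\mu(S)$ for every $y\in Y$.

\begin{lem}\label{fibres}
For all $t\in\T^M$ outside a null set, $T\times T$ acts minimally on
\[
Z_t:=\{(y,y')\in Y^2:\pi(y')-\pi(y)=t\}.
\]
\end{lem}
\begin{proof}
Let $\mu_x$ be the Haar measure of the fibre $\pi^{-1}(x)$. Since $\pi$ is the Kronecker factor, the measures $\int\mu_x\times\mu_{x+t}\,dx$, for $t\in\T^M$, give the ergodic decomposition of $\mu\times\mu$ (see \cite{HK}). The measure with index $t$ has support $Z_t$. When it is ergodic, $Z_t$ is therefore an orbit closure, and orbit closures in a distal system are minimal.
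\end{proof}

\begin{fact}[Bergelson and Leibman {\cite[Theorem A]{BL}}]\label{BLfact}
Let $u:\Z\to\R^l$ be a tuple of bounded generalised polynomials. Then there is $q\geq1$ such that, for each $0\leq r<q$, there are a nilsystem $(Y,T)$, a point $y\in Y$ and a bounded semialgebraic $F:Y\to\R^l$ with $u(qm+r)=F(T^my)$ for all $m$.
\end{fact}

\noindent The theorem in \cite{BL} represents $u$ by a piecewise polynomial map and an ergodic translation on a nilmanifold that may be disconnected. To obtain the form above, let $q$ be the number of components and restrict the $q$-th power of the translation to each of them.

\begin{lem}\label{normal}
Let $h:\Z\to\R$ be a generalised polynomial. There is $q\geq1$ such that for each $0\leq r<q$ there are a nilsystem $(Y,T)$ and $y\in Y$ for which
\begin{itemize}
\item[(1)] $h(qm+r)=\sum_{i=0}^d m^iF_i(T^my)$ for some bounded semialgebraic $F_0,\dots,F_d$;
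\item[(2)] $\{m\in\N:h(qm+r)>0\}$ agrees a.e.\ with $N(y,S)$ for a semialgebraic $S$.
\end{itemize}
\end{lem}
\begin{proof}
Using $\fl{x}=x-\fp{x}$ and induction on the construction of $h$, we can write $h(n)=\sum_i n^iu_i(n)$ with bounded generalised polynomials $u_i$. Now (1) follows from Fact~\ref{BLfact}.

Let $S$ be the set of points at which not all $F_i$ vanish and the last non-zero $F_i$ is positive. Let $S^\varepsilon$ be the set of points at which $0<|F_i|<\varepsilon$ for some $i$. If $T^my\notin S^\varepsilon$ and $m$ is large in terms of $\varepsilon$, then $h(qm+r)>0$ iff $T^my\in S$. Since $\mu(S^\varepsilon)\to0$ as $\varepsilon\to0$, we get (2).
\end{proof}

\section{Best approximations and natural fragments}

Here we move the extraction argument of \cite[\S\S3--4]{FH} to the integers. For $d\geq1$, a \textbf{natural fragment of step $d$} is a finite set with minimum $0$ in which consecutive elements differ by $d$.

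\begin{lem}\label{fragments}
If a definable family of finite sets contains every finite subset of $\N$, then $\cZ$ defines multiplication.
\end{lem}
\begin{proof}
For $d\geq1$ and $x\in\N$, $d$ divides $x$ iff some member of the family is a natural fragment of step $d$ containing $x$. This is a first-order condition, so divisibility is definable. The rest is classical (cf.\ \cite{Rob}): $x^2+x$ is the least common multiple of $x$ and $x+1$, and $2xy=(x+y)^2-x^2-y^2$.
\end{proof}

Let $\omega\in\{0,1\}^\N$. For a finite word $u$, let $\Occ(u)$ be the set of positions at which $u$ occurs in $\omega$. If this set is non-empty, $u$ is a \textbf{factor}. We say $\omega$ is \textbf{recurrent} if each factor occurs infinitely often, and \textbf{aperiodic} if its tails $\omega_n\omega_{n+1}\cdots$ are pairwise distinct. For the rest of this section $\omega$ is definable, recurrent and aperiodic. Let $\lcp(n,m)$ be the length of the longest common prefix of the tails at $n$ and $m$. It is infinite only when $n=m$.

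\begin{defn}
Let $a\in\N$. We say $n\geq1$ is a \textbf{best approximation of $a$} if $\lcp(n,a)>\lcp(m,a)$ for all $0\leq m<n$. We write $L_a$ for the set of these $n$.
\end{defn}

\noindent The family $(L_a)_{a\in\N}$ is definable, $L_0=\emptyset$, and $\max L_a=a$ for $a\geq1$.

\begin{lem}\label{append}
For each $a\in\N$ there are arbitrarily large $e$ with $L_e=L_a\cup\{e\}$.
\end{lem}
\begin{proof}
Let $N\geq a$. By recurrence there is $b\neq a$ such that $k:=\lcp(b,a)$ exceeds $\lcp(n,a)$ for every $n\leq N$ other than $a$. Let $e$ be least with $\lcp(e,b)>k$. Then $\lcp(e,a)=k$, and hence $e>N$.

For $n<a$ we have $\lcp(n,e)=\lcp(n,a)<k$. Thus $L_e\cap[0,a]=L_a$. For $a<n<e$, minimality of $e$ gives $\lcp(n,e)\leq k=\lcp(a,e)$, so $n\notin L_e$.
\end{proof}

\begin{prop}\label{extract}
Let $\Phi:\Z^r\times\N\times\Z^s\to\Z$ be definable and let $J\geq1$ be an integer. Suppose that for each $R\in\N$ there are $p\in\Z^s$ and a non-empty collection $\cU$ of non-empty subsets of $\Z^r$ with the following property:
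\begin{itemize}
\item[$(*)$] given $U\in\cU$ and an integer $0\leq k\leq R$, for every sufficiently large $e$ there is $U'\in\cU$ such that $U'\subseteq U$ and $kJ\leq\Phi(b,e,p)<(k+1)J$ for all $b\in U'$.
\end{itemize}
Then $\cZ$ defines multiplication.
\end{prop}
\begin{proof}
Consider the definable family of finite sets
\[
A_{a,b,p}:=\big\{\fl{\Phi(b,e,p)/J}:e\in L_a\big\}.
\]
Fix $R$, together with $p$ and $\cU$. We show by induction on the size of $A\subseteq\{0,\dots,R\}$ that there are $a\in\N$ and $U\in\cU$ with $A_{a,b,p}=A$ for all $b\in U$. For $A=\emptyset$ take $a=0$. Suppose $a$ and $U$ work for $A$, and let $k\leq R$. By Lemma~\ref{append} there is $e$, large enough for $(*)$, with $L_e=L_a\cup\{e\}$. Then $e$ and the set $U'$ given by $(*)$ work for $A\cup\{k\}$. Now apply Lemma~\ref{fragments}.
\end{proof}

\noindent The members of $\cU$ need not be definable. We will apply the proposition three times, and one of the applications uses the following function. Given $b,e\in\N$, let $n$ be the least element of $[0,e]$ that maximises $\lcp(n,b)$. Order $[0,e]$ by comparing tails lexicographically, and let $n^+$ be the successor of $n$ in this order. Put
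\[
\br(b,e):=\lcp(n,n^+),
\]
with value $0$ if $n$ has no successor. This function is definable. A factor $w$ is \textbf{special} if $w0$ and $w1$ are both factors.

\begin{lem}\label{branch}
Let $w$ be special. For every sufficiently large $e$ there is a factor $v$ beginning with $w$ such that $\br(b,e)=|w|$ for all $b\in\Occ(v)$.
\end{lem}
\begin{proof}
Let $e$ be so large that $\Occ(w0)$ and $\Occ(w1)$ both meet $[0,e]$. Let $n$ be the element of $\Occ(w0)\cap[0,e]$ with the lexicographically largest tail. Then $n^+\in\Occ(w1)$, so $\lcp(n,n^+)=|w|$. Take for $v$ a prefix of the tail at $n$ that is longer than $w$ and occurs at no other position in $[0,e]$.
\end{proof}

\section{Definable rotations}

Let $\alpha$ be irrational. We say $\cZ$ \textbf{defines the rotation by $\alpha$} if the relation $\fp{\alpha n}<\fp{\alpha m}$ on $\Z^2$ is definable. In that case the relation $\|\alpha n\|\leq\|\alpha m\|$ is definable, and so is $\{n:\fp{\alpha n}\in I\}$ for every interval $I$ with endpoints in $\Z+\Z\alpha$. Taking $I=[0,\fp{\alpha})$ gives a definable Sturmian word. It is recurrent and aperiodic, so Proposition~\ref{extract} is available.

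\begin{lem}\label{getrotation}
Let $\beta$ be irrational and let $W\subseteq\T$ be a finite union of arcs of total length strictly between $0$ and $1$. Suppose a definable $X\subseteq\N$ agrees a.e.\ with $\{n:\beta n\in W\}$. Then $\cZ$ defines the rotation by $k\beta$ for some $k\geq1$.
\end{lem}
\begin{proof}
We can assume that $W$ is the interior of its closure. The translations preserving $W$ form a finite group, say of order $k$. After replacing $\beta$ by $k\beta$ and $W$ by $kW$, this group is trivial. Then $W\setminus\cl(W-x)$ is non-empty and open for each $x\neq0$. So there is $j\in\N$ with $j\beta\in W$ and $x+j\beta\notin\cl W$.

Take $0<\varepsilon<1/10$ such that distinct boundary points of $W$ are more than $2\varepsilon$ apart. By compactness there are $j_1,\dots,j_l\in\N$ with
\[
0\in I:=\bigcap_i(W-j_i\beta)\subseteq(-\varepsilon,\varepsilon).
\]
Each $W-j_i\beta$ meets $(-\varepsilon,\varepsilon)$ in an interval. Hence $I$ is an open interval, of length $\eta<1/5$. The definable set $X':=\N\cap\bigcap_i(X-j_i)$ agrees a.e.\ with $\{n:\beta n\in I\}$. For $m\in\Z$, the set $X'\cap(X'-m)$ has bounded gaps iff $\|\beta m\|<\eta$. Thus $P:=\{m\in\Z:\|\beta m\|<\eta\}$ is definable.

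Fix $m_0$ with $t:=\fp{\beta m_0}\in(0,\eta)$. For $m\in P$ we have
\[
P\cap(P+m_0)\subseteq P+m\iff\fp{\beta m}\leq t.
\]
So the condition $\fp{\beta m}\in[0,t)$ is definable. By translating and intersecting, so is membership of $\fp{\beta m}$ in each of $[0,t),[t,2t),\dots,[\fl{1/t}t,1)$. If $\fp{\beta n}$ and $\fp{\beta m}$ lie in the same one of these intervals, then $\fp{\beta n}\leq\fp{\beta m}$ iff $\fp{\beta(m-n)}<t$. This defines the order.
\end{proof}

For $b\in\Z$ and $e\in\N$, let $l_\alpha(b,e)$ be the integer $n\in[0,e]$ for which $\fp{\alpha n}$ is largest subject to $\fp{\alpha n}\leq\fp{\alpha b}$. If $0\leq n\leq e$, then $l_\alpha(b,e)=n$ whenever $\fp{\alpha b}$ lies in a short enough interval with left endpoint $\fp{\alpha n}$. The next lemma is a discrete form of the argument of \cite{HT}.

\begin{lem}\label{dense}
Suppose $\cZ$ defines the rotations by $\alpha$ and $\beta$. Let $h:\N\to\Z$ be definable, and suppose the points $(\fp{\alpha n},\fp{\beta h(n)})$, $n\in\N$, are somewhere dense in $[0,1]^2$. Then $\cZ$ defines multiplication.
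\end{lem}
\begin{proof}
Let the points be dense in an open box $I\times I'$. Choose $J$ such that any $J$ consecutive integers include an $i$ with $\fp{\beta i}\in I'$. Put
\[
\Phi(b,e,p):=l_\beta\big(h(l_\alpha(b,e)),p\big).
\]
Given $R$, let $p:=(R+1)J$. Let $\cU$ consist of the sets $\{b\in\N:\fp{\alpha b}\in I_1\}$, where $I_1\subseteq I$ is a non-empty open interval.

To check $(*)$, fix $I_1$ and $k\leq R$. Take $i\in[kJ,(k+1)J)$ with $\fp{\beta i}\in I'$. By density there is $n\in\N$ with $\fp{\alpha n}\in I_1$ and $l_\beta(h(n),p)=i$. For $e\geq n$, a short open interval with left endpoint $\fp{\alpha n}$ gives a set $U'$ on which $\Phi(\cdot,e,p)=i$.
\end{proof}

\begin{cor}\label{onerotation}
If $\cZ$ is restrained and defines the rotations by $\alpha$ and $\beta$, then $\beta\in\Q+\Q\alpha$.
\end{cor}
\begin{proof}
Otherwise Lemma~\ref{dense} applies to $h(n)=n$, by Kronecker's theorem.
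\end{proof}

In the second application the stored number is a ratio of two small lengths, as in \cite{FH}. We read it by comparing it with the slopes of a non-affine function. Over the reals such comparisons are a familiar way to recover a field; see for instance \cite{HW}.

\begin{lem}\label{curved}
Suppose $\cZ$ defines the rotation by $\alpha$. Let $h:\N\to\Z$ be definable, $I\subseteq(0,1)$ an open interval, $F:I\to\R$ analytic and not affine, and $E$ negligible. Suppose that
\[
\alpha h(n)\equiv F(\fp{\alpha n})\pmod 1\qquad\text{for all }n\in\N\setminus E\text{ with }\fp{\alpha n}\in I.
\]
Then $\cZ$ defines multiplication.
\end{lem}
\begin{proof}
After shrinking $I$ and possibly negating $h$ and $F$, we can assume that $F'$ is positive and injective and that the endpoints of $I$ lie in $\Z+\Z\alpha$. Extend $h$ to $\Z$ by $0$. Choose $J$ such that any $J$ consecutive integers include an $i$ with $\fp{\alpha i}\in I$. For $p=(s,R)$ let
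\[
P:=\{i\in\Z:s\leq i<s+(R+1)J,\ \fp{\alpha i}\in I\}.
\]
Given $b=(b_1,b_2)$ and $e$, put $m_j:=b_j-l_\alpha(b_j,e)$. Define $\Phi(b,e,p):=i-s$, where $i$ is the least element of $P$ minimising
\begin{equation}\label{error}
\big\|\alpha\big(h(i+m_1)-h(i)-m_2\big)\big\|.
\end{equation}

Given $R$, choose $s\in\N$ such that $P\cap E=\emptyset$. Let $\cU$ consist of the products $U_1\times U_2$ with $U_j=\{b\in\N\setminus E_j:\fp{\alpha b}\in I_j\}$, where $I_j\subseteq(0,1)$ is a non-empty open interval and $E_j$ is negligible. Fix such a product and $k\leq R$. Take $i_0\in P$ with $kJ\leq i_0-s<(k+1)J$ and put $\rho:=F'(\fp{\alpha i_0})$. Take $n_j\in\N$ with $\fp{\alpha n_j}\in I_j$, and let $e\geq n_1,n_2$. For $\delta>0$ set
\[
I_1':=\fp{\alpha n_1}+(\delta,\delta+\delta^2),\qquad I_2':=\fp{\alpha n_2}+(\rho\delta,\rho\delta+\delta^2).
\]
For small $\delta$ we have $I_j'\subseteq I_j$, and $l_\alpha(b_j,e)=n_j$ whenever $\fp{\alpha b_j}\in I_j'$. Add to $E_1$ all $b$ such that $b<n_1$ or $i+b-n_1\in E$ for some $i\in P$. It remains negligible. Let $U'\in\cU$ be given by the new data.

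For $b\in U'$ and $i\in P$, the number inside the norm in \eqref{error} is congruent modulo~$1$ to
\[
F(\fp{\alpha i}+\fp{\alpha m_1})-F(\fp{\alpha i})-\fp{\alpha m_2}=\big(F'(\fp{\alpha i})-\rho\big)\delta+O(\delta^2),
\]
uniformly in $b$. The coefficient of $\delta$ vanishes only for $i=i_0$, and $P$ is finite. So for small $\delta$ we get $\Phi(b,e,p)=i_0-s$ on $U'$. This proves $(*)$.
\end{proof}

\section{Nilsystems in restrained structures}\label{sec:nil}

The aim of this section is to show that a restrained structure sees at most a circle inside a nilsystem. We first prove that a semialgebraic hypersurface overlaps only finitely many of its iterates.

\begin{lem}\label{overlap}
Let $(Y,T)$ be a nilsystem of dimension $D\geq1$ and let $B\subseteq Y$ be semialgebraic of dimension less than $D$. Then there is $K\in\N$ such that $\dim(B\cap T^kB)<D-1$ for all $k>K$.
\end{lem}
\begin{proof}
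Let $\tau(x):=x_0\sigma(x)$. The group $\hat\Gamma:=\Gamma\rtimes_\sigma\Z$ is finitely generated and nilpotent, and it acts on $G$ by the polynomial maps $(\gamma,k)x:=\tau^k(x)\gamma^{-1}$. We have
\begin{equation}\label{drift}
\tilde\pi\big((\gamma,k)x\big)=\tilde\pi(x)+k\theta-\tilde\pi(\gamma).
\end{equation}
Let $\varphi:\hat\Gamma\to\Z^{M+1}$ be the surjective homomorphism $(\gamma,k)\mapsto(\tilde\pi(\gamma),k)$. Since $\Gamma/[\Gamma,\Gamma]\otimes\R=G/[G,G]$, the abelianisation of $\hat\Gamma$ has rank $M+1$. Thus $\varphi$ is the abelianisation map modulo torsion.

Let $B_0\subseteq G$ be a bounded semialgebraic set with image $B$, and let $V_1,\dots,V_l$ be the irreducible components of its Zariski closure. They have dimension less than $D$. Suppose $\dim(B\cap T^kB)=D-1$. Then $\dim(B_0\cap(\gamma,k)B_0)=D-1$ for some $\gamma\in\Gamma$. By irreducibility, $(\gamma,k)V_i=V_j$ for some $i,j$. By \eqref{drift}, $|\tilde\pi(\gamma)-k\theta|$ is at most the diameter of $\tilde\pi(B_0)$.

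Towards a contradiction, suppose this happens for infinitely many $k$. We can assume that $i$ and $j$ are always the same. If $g_1,g_2,\dots$ are the corresponding elements of $\hat\Gamma$, then each $g_1^{-1}g_n$ lies in the stabiliser $\Lambda$ of $V_i$. Hence $\varphi(\Lambda)$ has an unbounded subset within bounded distance of the line $\R(\theta,1)$. The real span of $\varphi(\Lambda)$ is therefore a rational subspace containing $(\theta,1)$, and so it is all of $\R^{M+1}$.

It follows that the image of $\Lambda$ in the abelianisation of $\hat\Gamma$ has finite index. In a finitely generated nilpotent group this forces $\Lambda$ itself to have finite index (see \cite[\S2.3]{LR}). Thus $\Lambda\cap\Gamma$ is a lattice in $G$, and hence Zariski dense \cite[Chapter II]{Rag}. Since $V_i$ is invariant under right translation by this lattice, $V_i=G$. This is absurd.
\end{proof}

\begin{thm}\label{circle}
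Let $\cZ$ be restrained. Let $(Y,T)$ be a nilsystem, $y\in Y$, and $S\subseteq Y$ semialgebraic. Suppose a definable $X\subseteq\N$ agrees a.e.\ with $N(y,S)$. Then $X$ agrees a.e.\ with $\{n:\beta n\in W\}$ for an irrational $\beta$ and a finite union of arcs $W\subseteq\T$.
\end{thm}
\begin{proof}
Let $S_1$ be the interior of $\cl S$, let $S_0:=Y\setminus\cl S_1$, and let $B:=Y\setminus(S_0\cup S_1)$. Then $X$ agrees a.e.\ with $N(y,S_1)$. If $S_0$ or $S_1$ is empty we take $W=\T$ or $W=\emptyset$. So assume neither is. Then $D:=\dim Y\geq1$, and $B$ is the common boundary of $S_0$ and $S_1$. It is non-empty and nowhere dense. It disconnects every connected open set that it meets, so it has local dimension $D-1$ at each of its points. Hence the \textbf{regular} points of $B$, those near which $B$ is an analytic hypersurface, are dense in $B$.

For a finite binary word $w$ put $Y_w:=\bigcap_{j<|w|}T^{-j}S_{w_j}$. Call $w$ \textbf{admissible} if this open set is non-empty.

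\begin{claim}
There is a definable, recurrent and aperiodic word $\omega$ whose factors are exactly the admissible words.
\end{claim}

The occurrences of $w$ in the characteristic word of $X$ agree a.e.\ with $N(y,Y_w)$. So $w$ is admissible iff it occurs there with bounded gaps. We can therefore quantify over admissible words, naming each by a position and a length. Every admissible word has an admissible extension by one letter. Hence the lexicographically least admissible words of lengths $1,2,\dots$ are the prefixes of a definable word $\omega$, all of whose factors are admissible.

If $u$ is admissible, finitely many sets $T^{-j}Y_u$ with $j\geq0$ cover $Y$. Thus $u$ occurs in every sufficiently long admissible word, and so infinitely often in $\omega$. Suppose $\omega$ were eventually periodic with period $q$. Then no admissible word has different letters at distance $q$, so $S_1\cap T^{-q}S_0=\emptyset$. Hence $T^q$ maps $\cl S_1$ into itself, contradicting the minimality of $T^q$. This proves the claim.

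\medskip
Call $z\in B$ \textbf{initial} if $T^{-j}z\notin B$ for all $j\geq1$. Let $\Theta$ be the set of all $t\in\T^M$ such that $Z_t$ is minimal and contains a pair of initial points.

\begin{claim}
$\Theta$ is nowhere dense.
\end{claim}

Suppose $\Theta$ is dense in a non-empty open set $O$. Choose $J$ such that the sets $O-j\theta$, $0\leq j<J$, cover $\T^M$. We apply Proposition~\ref{extract} to the word $\omega$ and the function
\[
\Phi(b,b',e):=\br(b',e)-\br(b,e).
\]
No parameter $p$ is needed. Let $\cU$ consist of the sets $\Occ(u)\times\Occ(u')$ with $u,u'$ admissible.

Fix $u,u'$ and $k\in\N$. By the choice of $J$ there is $i\in[kJ,(k+1)J)$ such that the open set $\pi(Y_{u'})-\pi(Y_u)+i\theta$ meets $O$. It then contains some $t\in\Theta$, which means that $Y_u\times T^iY_{u'}$ meets $Z_t$. Let $(z,z')\in Z_t$ be a pair of initial points. Since $Z_t$ is minimal, there is $s\geq|u|,|u'|$ with
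\[
T^{-s}z\in Y_u\qquad\text{and}\qquad T^{-s-i}z'\in Y_{u'}.
\]
As $z$ is initial, $T^{-s}z\in Y_w$ for a word $w$ of length $s$, and $w$ begins with $u$. The neighbourhood $T^sY_w$ of $z$ meets both $S_0$ and $S_1$, so $w$ is special. In the same way $z'$ gives a special word $w'$ of length $s+i$ beginning with $u'$. By Lemma~\ref{branch}, for all large $e$ there are factors $v,v'$ extending $w,w'$ such that $\Phi(\cdot,\cdot,e)=i$ on $\Occ(v)\times\Occ(v')$. Thus $(*)$ holds and $\cZ$ defines multiplication, a contradiction.

\begin{claim}
There is a hyperplane of $\R^M$ that equals $d\pi(\mathrm{Tan}_zB)$ for every regular $z\in B$, where $\mathrm{Tan}_zB$ is the tangent space.
\end{claim}

Each $d\pi(\mathrm{Tan}_zB)$ has codimension at most one. So if the claim fails, two of these spaces, possibly equal, have sum $\R^M$. Then there are non-empty relatively open sets $H,H'$ of regular points such that
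\[
H\times H'\to\T^M,\qquad(z,z')\mapsto t:=\pi(z')-\pi(z)
\]
is a submersion. Let $K$ be as in Lemma~\ref{overlap}. By that lemma and Lemma~\ref{fibres}, for $(z,z')$ outside a null subset of $H\times H'$, the set $Z_t$ is minimal and neither $z$ nor $z'$ lies in $\bigcup_{j>K}T^jB$.

For such a pair, $T^{-k}z$ and $T^{-k'}z'$ are initial for some $0\leq k,k'\leq K$. The map $T^{-k}\times T^{-k'}$ commutes with $T\times T$ and carries $Z_t$ onto $Z_{t+(k-k')\theta}$. Hence $t+(k-k')\theta\in\Theta$. The values of $t$ so obtained are dense in an open set, and they are covered by finitely many translates of $\Theta$. This contradicts Claim~2.

\medskip
Let $\xi$ be a linear form whose kernel is the hyperplane of Claim~3. Then $\chi:=\xi\circ\tilde\pi:G\to\R$ is a surjective homomorphism with connected fibres. Write $\tilde B,\tilde S_0,\tilde S_1$ for the preimages in $G$. By Claim~3, $\chi$ is locally constant on the regular part of $\tilde B$. Within an open ball this part is dense in $\tilde B$ and has finitely many connected components. Taking a ball that maps onto $Y$, we see that $\chi(\tilde B)$ is a finite union of cosets of $\chi(\Gamma)$.

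The sets $W_j:=\chi(\tilde S_j)$, $j=0,1$, are non-empty, open and invariant under $\chi(\Gamma)$. A fibre of $\chi$ that meets both $\tilde S_0$ and $\tilde S_1$ also meets $\tilde B$. So the open set $W_0\cap W_1$ is countable, hence empty. In particular, $\chi(\Gamma)$ is not dense. It is not trivial either, so after rescaling $\xi$ we have $\chi(\Gamma)=\Z$.

Now $\chi$ induces a map $Y\to\T$ with $\chi(T^ny)=\chi(y)+n\beta$, where $\beta:=\xi(\theta)$ is irrational. The images of $W_0$ and $W_1$ in $\T$ are disjoint open sets that cover all but finitely many points. Thus they are finite unions of arcs. If $T^ny\notin B$, then $T^ny\in S_1$ iff $\chi(y)+n\beta\in W_1$. So we can take $W:=W_1-\chi(y)$.
\end{proof}

\section{The proof of Theorem A}

The two cases are exclusive, because $\alpha$-linear functions grow at most linearly and in case (II) the function $n^2$ is definable. For the rest of this section, $\cZ$ is restrained and $g:\N\to\Z$ is a definable function that agrees a.e.\ with a generalised polynomial.

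\begin{defn}
A set $X\subseteq\N$ is \textbf{$\alpha$-simple} if there is $q\geq1$ such that each set $\{m:qm+r\in X\}$, $0\leq r<q$, agrees a.e.\ with $\{m:\alpha m\in W_r\}$ for a finite union of arcs $W_r$.
\end{defn}

\noindent Here $q$ can be replaced by any of its multiples, so the $\alpha$-simple sets form a Boolean algebra. If $\beta=(a\alpha+b)/c$ is irrational, with $a,b,c\in\Z$ and $c>0$, then $\beta(cm+r)\equiv a\alpha m+\beta r\pmod1$. Hence every $\beta$-simple set is $\alpha$-simple.

\begin{lem}\label{sets}
Let $X\subseteq\N$ be definable and agree a.e.\ with $\{n:h(n)>0\}$, where $h$ is a real-valued generalised polynomial.
\begin{itemize}
\item[(1)] If $\cZ$ defines no rotation, then $X$ agrees a.e.\ with a periodic set.
\item[(2)] If $\cZ$ defines the rotation by $\alpha$, then $X$ is $\alpha$-simple.
\end{itemize}
\end{lem}
\begin{proof}
By Lemma~\ref{normal} and Theorem~\ref{circle}, there is $q$ such that each $\{m:qm+r\in X\}$ agrees a.e.\ with a set $\{m:\beta m\in W\}$. If $W$ has length $0$ or $1$, this set is a.e.\ equal to $\emptyset$ or $\N$. Otherwise $\cZ$ defines the rotation by a multiple of $\beta$, by Lemma~\ref{getrotation}. This is impossible in (1). In (2) it gives $\beta\in\Q+\Q\alpha$, by Corollary~\ref{onerotation}.
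\end{proof}

Theorem~A follows from the next two propositions.

\begin{prop}
If $\cZ$ defines no rotation, then for every irrational $\alpha$, $g$ agrees a.e.\ with an $\alpha$-linear function.
\end{prop}
\begin{proof}
By Lemma~\ref{normal} we can replace $g$ by $m\mapsto g(qm+r)$ and assume that $g(n)=\sum_{i\leq d}n^iF_i(T^ny)$ a.e. It suffices to show that $g(n)=an+c$ a.e., for some $a,c\in\Z$.

Suppose some $F_j$ is not constant as an element of $L^2(\mu)$, and take $j$ maximal. Let $\mathsf U$ be the unitary operator $f\mapsto f\circ T$ and put $F:=(\mathsf U-1)^{d+1}F_j$. Then $\int F\,d\mu=0$. Also $F\neq0$ in $L^2(\mu)$, because $\mathsf U-1$ is normal and its kernel consists of the constants. So for some $\varepsilon>0$ the sets $\{F>\varepsilon\}$ and $\{F<-\varepsilon\}$ both have positive measure. The terms of $g$ with $i>j$ agree a.e.\ with a polynomial of degree at most $d$. Hence
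\[
\Delta^{d+1}g(n)=n^j\big(F(T^ny)+o(1)\big)
\]
as $n\to\infty$ outside a negligible set. Every positive power of $T$ is uniquely ergodic. Therefore each residue class meets both $\{n:\Delta^{d+1}g(n)>0\}$ and its complement in non-negligible sets. This contradicts Lemma~\ref{sets}(1).

Thus $g$ agrees a.e.\ with a polynomial, and in particular agrees with it on arbitrarily long intervals. Suppose its degree is $k\geq2$, and put $f:=\Delta^{k-2}g$. Then $\Delta^2f$ is a.e.\ equal to a non-zero integer $c$. For all $x,x'\in\N$ there is $n$ such that $\Delta^2f=c$ on $[n,n+x+x']$, and every such $n$ satisfies
\[
f(n+x+x')-f(n+x)-f(n+x')+f(n)=cxx'.
\]
This defines multiplication. So the degree is at most $1$. The coefficients are integers, since the polynomial takes integer values at two consecutive integers.
\end{proof}

\begin{prop}
If $\cZ$ defines the rotation by $\alpha$, then $g$ agrees a.e.\ with an $\alpha$-linear function.
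\end{prop}
\begin{proof}\setcounter{claim}{0}
Put $v(n):=(\fp{\alpha n},\fp{\alpha g(n)})$.

\begin{claim}
There are finitely many non-vertical lines whose union contains $v(n)$ a.e.
\end{claim}

By Fact~\ref{BLfact}, on each residue class of a suitable modulus, $v$ is given a.e.\ by a semialgebraic map on a nilsystem. Restrict each of these maps to a dense open semialgebraic set on which it is continuous, and let $\Sigma\subseteq[0,1]^2$ be the closure of the union of the images. Then $\Sigma$ is semialgebraic and $v(n)\in\Sigma$ a.e. Moreover, $v^{-1}(O)$ is non-negligible for every open $O$ meeting $\Sigma$.

By Lemma~\ref{dense}, $\Sigma$ has no interior. So it is a finite disjoint union of points, vertical segments and graphs of analytic semialgebraic functions on open intervals. Since $n\mapsto\fp{\alpha n}$ is injective, the points and vertical segments contain $v(n)$ for only finitely many $n$.

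Suppose one of the functions, say $F$, is not affine. Choose an open box $O\subseteq(0,1)^2$, with corners in $(\Z+\Z\alpha)^2$, such that $\Sigma\cap O$ is a non-empty subset of the graph of $F$. The set $v^{-1}(O)$ is non-negligible, and it is $\alpha$-simple by Lemma~\ref{sets}(2). So there are $q,r$ and an open interval $I$ such that $v(qm+r)$ lies on the graph of $F$ for almost every $m$ with $\fp{\alpha m}\in I$. After shrinking $I$, there is $t\in\R$ such that $\fp{\alpha(qm+r)}=q\fp{\alpha m}+t$ for $\fp{\alpha m}\in I$, and $qI+t$ lies in the domain of $F$. Now Lemma~\ref{curved} applies to $m\mapsto g(qm+r)$ and $x\mapsto F(qx+t)$. This contradiction proves the claim.

\medskip
Keep only those lines that contain $v(n)$ for infinitely many $n$. Put $Q:=\Q+\Q\alpha$, and let $\nu:Q\to\Q$ give the coefficient of $\alpha$. Thus $\nu(\fp{\alpha n})=n$ for all $n\in\Z$.

Consider one of the lines, the graph of $x\mapsto\lambda x+\kappa$, and let $A$ be the set of $n$ such that $v(n)$ lies on it. The differences $\fp{\alpha n}-\fp{\alpha n'}$ with $n,n'\in A$ generate a non-discrete subgroup of $\Z+\Z\alpha$, so they span $Q$ over $\Q$. Multiplication by $\lambda$ sends them into $Q$. Hence $\lambda Q\subseteq Q$ and $\kappa\in Q$. In particular $\lambda,\lambda\alpha\in Q$, so $\nu(\lambda)=0$ unless $\alpha$ is quadratic. Applying $\nu$ to $\fp{\alpha g(n)}=\lambda(\alpha n-\fl{\alpha n})+\kappa$ gives
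\begin{equation}\label{formula}
g(n)=\nu(\lambda\alpha)\,n-\nu(\lambda)\fl{\alpha n}+\nu(\kappa)\qquad(n\in A).
\end{equation}

\begin{claim}
There is a finite partition of $\N$ into $\alpha$-simple sets, on each of which $v$ lies a.e.\ on a single one of the lines.
\end{claim}

By \eqref{formula}, $g(n)/n$ tends along $A$ to $s_\lambda:=\nu(\lambda\alpha)-\nu(\lambda)\alpha$. The additive map $\lambda\mapsto s_\lambda$ is injective: if $s_\lambda=0$, then $\nu(\lambda)=\nu(\lambda\alpha)=0$, and so $\lambda=0$. Partition $\N$ according to the truth values of
\begin{itemize}
\item $g(n)>tn$, for finitely many rationals $t$ that separate the distinct $s_\lambda$;
\item $\fp{\alpha n}>t$ and $\fp{\alpha g(n)}>t$, for $t$ in a finite subset of $\Z+\Z\alpha$.
\end{itemize}
Choose the second set so fine that no box of the resulting grid on $[0,1]^2$ meets two distinct parallel lines from our list. The parts are $\alpha$-simple by Lemma~\ref{sets}(2). Suppose two lines each contain $v(n)$ for infinitely many $n$ in the same part. They are parallel by the first group of conditions, and hence equal by the second. This proves the claim.

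\medskip
Take a common modulus $q$ for the parts. We have $\fl{\alpha(qm+r)}=q\fl{\alpha m}+\fl{q\fp{\alpha m}+\alpha r}$, and the last term is a step function of $\fp{\alpha m}$. So by Claim~2 and \eqref{formula} we can partition $[0,1)$ into finitely many intervals of positive length such that, for each $r$ and each interval $I$,
\[
g(qm+r)=am+b\fl{\alpha m}+c\quad\text{for almost every $m$ with }\fp{\alpha m}\in I.
\]
Here $a,b,c\in\Q$, and $b=0$ unless $\alpha$ is quadratic. Let $N$ be a common denominator. The sequence $\alpha m/N$ is equidistributed modulo $1$ along each residue class. Hence, among the $m$ with $\fp{\alpha m}\in I$, the pair $(m,\fl{\alpha m})$ takes every value modulo $N$ on a non-negligible set. As $g$ is integer-valued, $a,b,c\in\Z$.
\end{proof}

\section{Konieczny's conjecture}

\subsection{Superlinear growth}

\begin{proof}[Proof of Theorem B]
Suppose $\st{\Z,<,+,g}$ is restrained. By Theorem~A, the functions $n\mapsto g(n)$ and $n\mapsto g(-n)$ on $\N$ agree a.e.\ with $\alpha$-linear functions. So there is $C$ with $|g(\pm n)|\leq Cn$ a.e., contrary to the hypothesis. Thus multiplication is definable, and the theory is undecidable because that of $\st{\Z,+,\cdot}$ is.
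\end{proof}

\subsection{Bounded generalised polynomials}

Theorem~A makes no assumption on growth, so it also applies to sets. Konieczny \cite[Theorem B]{Kon} proved undecidability for $\{n:\|\gamma n^2\|<\rho\}$ under some conditions on $\gamma$ and $\rho$. We can treat all degrees and all intervals.

\begin{cor}
Let $P$ be a real polynomial with an irrational coefficient in some degree $\geq2$, and let $W\subseteq\T$ be an arc of length strictly between $0$ and $1$. Put $X:=\{n\in\N:P(n)\in W\}$. Then $\st{\Z,<,+,X}$ defines multiplication.
\end{cor}
\begin{proof}
The characteristic function of $X$ agrees a.e.\ with a generalised polynomial. If the structure were restrained, this function would agree a.e.\ with an $\alpha$-linear one. Being bounded, it would then be a.e.\ constant on a set $\{qm+r:\fp{\alpha m}\in I\}$ with $I$ of positive length. But $(\alpha m,P(qm+r))$ is equidistributed in $\T^2$, by Weyl's theorem.
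\end{proof}

\subsection{Sharpness}

\begin{fact}\label{decidable}
\begin{itemize}
\item[(1)] For quadratic $\alpha$, the theory of $\st{\R,<,+,\Z,x\mapsto\alpha x}$ is decidable \cite{scalar}.
\item[(2)] The common theory of the structures $\st{\R,<,+,\Z,\alpha\Z}$, for irrational $\alpha\in(0,1)$, is decidable \cite{sturmian}.
\end{itemize}
\end{fact}

\begin{prop}\label{sharp}
For every irrational $\alpha$, the expansion of $\st{\Z,<,+}$ by all $\alpha$-linear functions is restrained.
\end{prop}
\begin{proof}
We can assume $0<\alpha<1$. If $\alpha$ is quadratic, the expansion is definable with real parameters in the structure of Fact~\ref{decidable}(1). Otherwise its image under $n\mapsto\alpha n$ is definable with real parameters in $\st{\R,<,+,\Z,\alpha\Z}$.

Suppose a formula $\psi$ defines multiplication on this copy of $\Z$ for some parameters. The recursion equations for multiplication single out, in a first-order way, the parameters for which it does so. A sentence of arithmetic is then true iff the relevant theory from Fact~\ref{decidable} says that its translation by $\psi$ holds for all such parameters. This would make true arithmetic decidable.
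\end{proof}

\noindent Together with Theorem~A this gives an exact criterion. For a generalised polynomial $g:\N\to\Z$, every modification of $g$ on a negligible set defines multiplication over $\st{\Z,<,+}$ iff there is no $\alpha$ for which $g$ agrees a.e.\ with an $\alpha$-linear function.

\subsection{Other problems}

Two questions from \cite{Kon} are not answered here. Theorem~A says nothing about generalised polynomials that vanish a.e., and we do not know which of these have a decidable theory. We also do not know whether, for $g$ of at least quadratic growth, the range $g(\Z)$ alone always defines multiplication.

\end{document}
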